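\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\vp}{\varphi}
\numberwithin{equation}{section}

\begin{document}

\title{Continuously differentiable solutions for the Perona-Malik equation in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In one dimension, a $C^1$ solution of the Perona-Malik equation can exist only if the initial datum is smooth, even analytic, wherever its slope is supercritical. We show that this obstruction disappears in higher dimensions. In a ball of dimension $n\ge3$, every smooth transcritical radial datum has infinitely many local $C^1$ solutions, and infinitely many global ones if the critical slope is only slightly exceeded. For an arbitrary transcritical $C^{2,\alpha}$ datum in an arbitrary smooth domain, there are infinitely many local solutions that are $C^1$ outside a prescribed neighborhood of the critical set. In the plane the same results hold for slopes below $\sqrt2$ times the critical one. Above this value we prove a compactness theorem, which shows that the underlying h-principle fails.
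\end{abstract}

\tableofcontents

\section{Introduction}

We study continuously differentiable solutions of the Perona-Malik type problem
\begin{equation}\label{pm}
\begin{cases}
u_t=\dv\sigma(Du)&\text{in }\Omega_T:=\Omega\times(0,T),\\
\partial u/\partial\nn=0&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=u_0&\text{in }\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\RR^n$ is a bounded domain, $n\ge2$, and $\nn$ is the outer normal. The flux is $\sigma(p)=a(|p|^2)p$, with $a\in C^\infty([0,\infty))$ positive. Its profile $g(r)=a(r^2)r$ is assumed to satisfy
\begin{equation}\label{hyp}
g'>0\ \text{ on }[0,1),\qquad g'(1)=0,\qquad (rg'/g)'<0\ \text{ on }[1,\infty).
\end{equation}
Thus $g''(1)<0$ and $g'<0$ on $(1,\infty)$. Put $G(\varsigma)=\varsigma a(\varsigma)^2$, so that $|\sigma(p)|^2=G(|p|^2)$, and define
\[
r_*:=\begin{cases}\infty&\text{if }n\ge3,\\ \sup\{r>1: G''<0\text{ on }[1,r^2]\}&\text{if }n=2.\end{cases}
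\]
The two functions proposed by \textsc{Perona \& Malik} \cite{PM}, $a(\varsigma)=(1+\varsigma)^{-1}$ and $a(\varsigma)=e^{-\varsigma/2}$, satisfy (\ref{hyp}). For both, $G''(\varsigma)$ has the sign of $\varsigma-2$, so $r_*=\sqrt2$ in the plane. A \emph{solution} of (\ref{pm}) is a Lipschitz function $u$ with $u(\cdot,0)=u_0$ and
\[
\int_{\Omega_T}\big(u_t\vp+\sigma(Du)\cdot D\vp\big)\,dxdt=0\qquad\forall\,\vp\in C^1(\bar\Omega_T).
\]

A point is called subcritical, critical or supercritical according as $|Du|$ is less than, equal to or greater than $1$ there. Subcritical data have global classical solutions, by \textsc{Kawohl \& Kutev} \cite{KK}. For transcritical data, which have points of each kind, the theory of $C^1$ solutions has been dominated by rigidity. When $n=1$ there is no global $C^1$ solution \cite{KK,Go}. Moreover, as \textsc{Kichenassamy} \cite{Ki} observed, reversing time near a supercritical point gives a uniformly parabolic equation. So even a local $C^1$ solution forces $u_0$ to be smooth there, and analytic if $a$ is. The same argument applies to radial solutions in any dimension. \textsc{Ghisi \& Gobbino} found local classical solutions for a dense set of data when $n=1$ \cite{GG09}, and global radial ones in an annulus when $n\ge2$ \cite{GG11}. In the latter work the supercritical part of the datum is an output of the construction. They also showed that radial $C^1$ solutions with large gradient cannot be global \cite{GG11b}.

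For prescribed data, existence has been obtained by convex integration in the Lipschitz class. This was done by \textsc{Zhang} \cite{Zh} for $n=1$, and by \textsc{Kim \& Yan} for radial data \cite{KY1} and then for smooth data in convex domains \cite{KY2,KY3}. These solutions are not $C^1$. In \cite{KY1} this is regarded as unavoidable: $C^1$ regularity is expected to prevent existence for arbitrarily given transcritical data. A recent account of the subject is in \textsc{Caselli, Freguglia \& Picenni} \cite{CFP}; see also \textsc{Liao \& Yan} \cite{LY} for nowhere $C^1$ solutions of related equations.

We show that this expectation is incorrect, already for the radial data considered in \cite{KY1}.

\begin{thm}\label{T1}
Let $\Omega=B_R(0)$, and let $u_0\in C^\infty(\bar\Omega)$ be radial, with $\partial u_0/\partial\nn=0$ on $\partial\Omega$ and $1<\max|Du_0|<r_*$.
\begin{itemize}
\item[(a)] For some $T>0$, problem (\ref{pm}) has infinitely many solutions $u\in C^1(\bar\Omega_T)$.
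\item[(b)] For each bounded subset of $C^\infty(\bar\Omega)$ there is $\delta_*>0$ such that, if $u_0$ belongs to it and $\max|Du_0|\le1+\delta_*$, then there are infinitely many global solutions $u\in C^1(\bar\Omega\times[0,\infty))$.
\item[(c)] Statement (a) also holds for the datum $u_0+\vp$, where $\vp$ is any $C^2$ function with compact support in $U=\{|Du_0|>1\}$ such that $1<|D(u_0+\vp)|<r_*$ in $U$.
\end{itemize}
\end{thm}

Hence $C^1$ regularity is not a selection criterion, and it does not force the datum to be better than $C^2$ at supercritical points. For the two Perona-Malik functions, if $u_0$ is not analytic in $U$, then none of the solutions in (a) is radial.

Without symmetry, we can confine the discontinuities of the gradient to a thin layer and make them small.

\begin{thm}\label{T2}
Let $0<\alpha<1$, let $\Omega$ be a bounded $C^{2,\alpha}$ domain, and let $u_0\in C^{2,\alpha}(\bar\Omega)$ satisfy $\partial u_0/\partial\nn=0$ on $\partial\Omega$ and $1<\max|Du_0|<r_*$. For every $\epsilon>0$ there is $T>0$ such that (\ref{pm}) has infinitely many solutions $u$ with $\|Du-Du_0\|_{L^\infty(\Omega_T)}\le\epsilon$ and
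\[
u\in C^1\Big(\big\{x\in\Omega:\big||Du_0(x)|-1\big|>\epsilon\big\}\times[0,T]\Big).
\]
\end{thm}

Both results rest on an h-principle for $C^1$ solutions, Theorem \ref{dens}. For the Perona-Malik functions, the planar restriction $|Du|<\sqrt2$ in that theorem is sharp, because of the following result.

\begin{thm}\label{T3}
Let $n=2$, $|p_0|>1$ and $G''(|p_0|^2)>0$. There is $\epsilon>0$ with the following property. Let $u_j\in C^1(Q)$ solve $u_t=\dv\sigma(Du)$ weakly in an open set $Q\subset\RR^3$, with $|Du_j-p_0|\le\epsilon$ and $\sup_j\|\partial_tu_j\|_{L^\infty}<\infty$. If $u_j\to u$ uniformly, then $Du_j\to Du$ in $L^1_{loc}(Q)$. In particular, $u$ is a weak solution.
\end{thm}

We now describe the method. The Lipschitz constructions mix subcritical with supercritical gradients, which produces jumps. When $n\ge2$ and $|p|>1$, however, the matrix $D\sigma(p)$ is indefinite, and oscillations of arbitrarily small amplitude are available along its null directions. Two difficulties arise in using them.

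First, the error must decrease at every point, including the nodes of each wave. We obtain this by adding a divergence-free second harmonic to the flux, and by measuring the error with a gauge that also keeps the gradient supercritical. Second, a $C^1$ solution has no flexibility where it is subcritical, and the flexibility on the other side degenerates as $|Du|\to1$. We therefore need a subsolution that solves the degenerate equation exactly up to a moving critical set, and whose error vanishes quadratically there. Symmetry is used only at this point.

The successive addition of waves goes back to \textsc{Nash} \cite{Na}. The closest work known to us is that of \textsc{Chen, Vasseur \& Yu} \cite{CVY}, who construct nonunique continuous solutions of certain strictly hyperbolic $2\times2$ systems. The use of a second harmonic to remove quadratic oscillations is taken from there. They assume a smallness condition on the genuine nonlinearity, which we do not, and their systems do not change type. Gluing along a moving critical set, on which the degeneracy supplies an extra boundary condition, is an idea from \cite{GG11}. The Lipschitz part of Theorem \ref{T2} follows \cite{KY2,KY3}.

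We do not decide whether the layer in Theorem \ref{T2} can be removed for all data. Nor do we decide whether some smooth planar datum with slope above $\sqrt2$ has no local $C^1$ solution.

Section \ref{s2} collects preliminaries, and Section \ref{s3} states the h-principle as a density theorem. Theorems \ref{T1} and \ref{T2} are deduced from it in Sections \ref{s4} and \ref{s5}. Section \ref{s6} constructs the auxiliary functions with which it is proved in Section \ref{s7}. Theorem \ref{T3} is proved in Section \ref{s8}.

\section{Notation and preliminaries}\label{s2}

We write $y=(x,t)$, and $D$ is the gradient in $x$. The letters $c,C$ denote positive constants, and $X\asymp X'$ means $cX'\le X\le CX'$.

\subsection{Pairs and plane waves}

Let $Q\subset\RR^{n+1}$ be open. A \emph{pair} on $Q$ is $(u,\beta)\in C^1(Q)\times C(Q;\RR^n)$ with $u_t=\dv\beta$ in distributions. Its \emph{state} is $z=(Du,\beta)$, and its \emph{defect} is $E=\beta-\sigma(Du)$. A \emph{perturbation} is a smooth pair $(v,\psi)$ with compact support in $Q$.

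\begin{lem}\label{wave}
Let $\xi\in\RR^n\setminus\{0\}$, $d\in C_c(Q)$ and $\gamma_1,\gamma_2\in C_c(Q;\xi^\perp)$. Let $K\subset Q$ be a compact neighborhood of their supports, and let $\epsilon>0$. For all large $\lambda$ there is a perturbation $(v,\psi)$ supported in $K$ such that, with $\tau=\lambda\,\xi\cdot x$,
\[
|v|+|v_t|+|Dv-d\,\xi\cos\tau|+|\psi-\gamma_1\cos\tau-\gamma_2\cos2\tau|\le\epsilon .
\]
\end{lem}

\begin{proof}
After mollification we may assume that $d,\gamma_1,\gamma_2$ are smooth. Put
\[
V=-\frac{d\,\xi\cos\tau}{\lambda^2|\xi|^2},\qquad \gamma=\gamma_1\sin\tau+\tfrac12\gamma_2\sin2\tau,\qquad W=\frac{\gamma\otimes\xi-\xi\otimes\gamma}{\lambda|\xi|^2}.
\]
Let $v=\dv V$ and $\psi=V_t+\dv W$, the divergence of $W$ being taken by rows. Since $W$ is antisymmetric, $v_t=\dv\psi$. All four errors are $O(1/\lambda)$.
\end{proof}

\subsection{Uniformly parabolic equations}

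We use the comparison principle and the following classical facts about uniformly parabolic quasilinear equations with smooth coefficients \cite{LSU,Li}.
\begin{itemize}
\item[(P1)] Bounded weak solutions of $p_t=(\tilde g(p))_{ss}+b_1(s)(\tilde g(p))_s+b_0(s)\tilde g(p)$, with $\tilde g'\asymp1$, satisfy local estimates of all orders. These hold up to $t=0$ where the initial datum is smooth. At a lateral boundary with compatible zero Dirichlet data, $p_s$ satisfies a H\"older estimate up to the corner. The Dirichlet problem in a rectangle is solvable for continuous data.
\item[(P2)] Let $\tilde\sigma$ be smooth with $D\tilde\sigma$ positive definite. Lipschitz weak solutions of $u_t=\dv\tilde\sigma(Du)$ are smooth in the interior, up to $t=0$ if the datum is smooth. If $\Omega,u_0$ are of class $C^{2,\alpha}$, $\partial u_0/\partial\nn=0$ and $F\in C^{\alpha,\alpha/2}$, then the Neumann problem for $u_t=\dv\tilde\sigma(Du)+F$ has a solution in $C^{2+\alpha,1+\alpha/2}(\bar\Omega_T)$ for some $T>0$. In particular $|Du(\cdot,t)-Du_0|\le Ct^{(1+\alpha)/2}$.
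\end{itemize}

\section{Basic setup and the density theorem}\label{s3}

\subsection{The flux in the supercritical range}

For $r=|p|>1$ we write $e=p/r$, $w=r-1$, and
\[
A=\frac gr,\qquad \theta=\sqrt{-g'/A},\qquad b=-(g''+A'\theta^2),\qquad k=-\frac{2A'\theta}{b}.
\]
By (\ref{hyp}), $b=A\,(\theta^2)'>0$ and $A'<0$ on $[1,\infty)$. Hence $\theta$ and $k$ are products of $\sqrt w$ with smooth positive functions on $[1,\infty)$. If $\omega\perp e$ is a unit vector and $\xi=e+\vartheta\omega$, then
\begin{equation}\label{der}
\xi\cdot D\sigma(p)\xi=A(\vartheta^2-\theta^2),\qquad
D^2\sigma(p)[\xi,\xi]=(g''+A'\vartheta^2)e+2A'\vartheta\,\omega .
\end{equation}
So $\xi$ is a null direction for $\vartheta=\theta$, and then $D^2\sigma[\xi,\xi]=-b(e+k\omega)$. Direct computation also gives
\begin{equation}\label{thr}
b\,(1-k\theta)=-2r^2G''(r^2)/g(r).
\end{equation}
Thus, for $n=2$, we have $k\theta<1$ on $[1,r_*)$.

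\subsection{Admissible states and the density theorem}

For a state $(p,\beta)$ with $|p|>1$, put $\rho=-(\beta-\sigma(p))\cdot e$. When $\rho>0$, define $Y\perp e$ by
\[
\beta-\sigma(p)=\rho\,(-e+kY).
\]

\begin{defi}
A state is \emph{$(M,\eta)$-admissible} if $1<|p|<M$, $0<\rho<\eta w^2$ and $|Y|<1/4$.
\end{defi}

\begin{thm}[Density Theorem]\label{dens}
Let $1<M<r_*$. There are $\eta,C_*>0$ with the following property. Let $(\bar u,\bar\beta)$ be a pair on a bounded open set $Q$, all of whose states are $(M,\eta)$-admissible, and let $\bar\rho$ be the corresponding function $\rho$. For every continuous $\ell:Q\to(0,1]$ there is $u\in C^1(Q)$ such that
\begin{equation}\label{est}
|u-\bar u|+|u_t-\bar u_t|\le\ell,\qquad |Du-D\bar u|\le C_*\sqrt{\bar\rho}\qquad\text{in }Q,
\end{equation}
and
\begin{equation}\label{weak}
\int_Q\big((u-\bar u)_t\,\vp+(\sigma(Du)-\bar\beta)\cdot D\vp\big)\,dy=0\qquad\forall\,\vp\in C^1(\RR^{n+1}).
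\end{equation}
\end{thm}

\begin{rem}\label{ext}
We shall always take $\ell\le\operatorname{dist}(\cdot,\partial Q)^2$ and extend $u-\bar u$ by zero. The extension is differentiable everywhere, with zero derivative outside $Q$, and it is Lipschitz. By (\ref{est}), its derivative is continuous at each point of $\partial Q$ at which $\bar\rho$ tends to $0$.
\end{rem}

\begin{rem}\label{many}
Admissibility is an open condition. If $V\in C_c^\infty(Q;\RR^n)$ and $\dv V\not\equiv0$, the theorem also applies to $(\bar u+\lambda\dv V,\bar\beta+\lambda V_t)$ for all small $\lambda$. Each of the distinct functions $\bar u+\lambda\dv V$ is then a uniform limit of solutions. This gives infinitely many solutions in the applications below.
\end{rem}

\section{Proof of Theorem \ref{T1}}\label{s4}

The main task is to construct the following subsolution. Let $M_0=\max|Du_0|$.

\begin{prop}\label{sub}
For all small $T>0$ there is a radial pair $(\bar u,\bar\beta)\in C^1(\bar\Omega_T)\times C(\bar\Omega_T;\RR^n)$, with $\bar u(\cdot,0)=u_0$ and $D\bar u=\bar\beta=0$ on $\partial\Omega\times[0,T]$, such that:
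\begin{itemize}
\item[(i)] the defect vanishes where $|D\bar u|\le1$;
\item[(ii)] where $|D\bar u|>1$, the defect is $-\bar\rho e$, with $\frac12tw^2\le\bar\rho\le2tw^2$, and $|D\bar u|\le M_0+Ct$.
\end{itemize}
The constants $T,C$ can be chosen uniformly for $u_0$ in a bounded subset of $C^\infty(\bar\Omega)$. For such a set and such $T$ there is $\delta_*>0$ such that $M_0\le1+\delta_*$ implies $|D\bar u|<1$ for $t\ge T/2$.
\end{prop}

Write $s=|x|$, $u_0=v_0(s)$, $p_0=v_0'$ and $w_0=p_0-1$, and regard $g$ as an odd function. Put $g_1=g(1)$, $\varkappa=-g''(1)>0$, and
\[
\DD q=q_s+\frac{n-1}{s}q,\qquad \LL q=(\DD q)_s,\qquad \mu(s)=-\LL g_1=\frac{(n-1)g_1}{s^2}\ge\mu_0>0 .
\]
A radial pair with $\bar u_s=p$ and $\bar\beta=q\,x/s$ corresponds to a solution of $p_t=\LL q$. We describe the construction near the value $p=1$. The value $p=-1$ is treated symmetrically, and the resulting objects carry a minus sign. A small $\delta>0$ is fixed first, and $T$ is chosen afterwards. All constants are independent of $T$ and depend on only finitely many derivatives of $u_0$.

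\subsection{An approximate solution}

The set $\{p_0\ge1/2\}$ stays away from $s=0$ and $s=R$. On it consider
\[
U^*=\sum_{j=1}^7U_j(s)t^j,\qquad p^*=p_0-\mu t+\LL U^*,\qquad q^*=g_1+U^*_t,\qquad w^*=p^*-1 .
\]
Then $p^*_t=\LL q^*$. Matching powers of $t$ determines $U_1,\dots,U_7$ recursively so that
\begin{equation}\label{app}
q^*=g(p^*)-t\,(w^*)^2+t^7\Upsilon(s,t),\qquad\Upsilon\text{ smooth}.
\end{equation}
We have
\[
w^*_t(s,0)=\LL g(p_0)=-\varkappa(p_0')^2-\mu+O(|w_0|).
\]
So there is $t_1>0$ such that, for small $\delta$, $w_t^*\le-\mu_0/2$ on $N\times[-t_1,t_1]$, where $N=\{|w_0|\le\delta\}$. Decreasing $\delta$, we can write there
\[
w^*=(\tau^*(s)-t)\,\omega(s,t),\qquad \mu_0/2\le\omega\le C,
\]
with $\tau^*$ and $\omega$ smooth. In particular $\tau^*=w_0/\omega(\cdot,0)$. No nondegeneracy of $p_0$ is needed, because $\mu>0$.

\subsection{The supercritical region}

We correct $U^*$ so that the error vanishes exactly on the critical set. A \emph{multiple} of a function will mean its product with a smooth function. Define on $N$
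\[
B(s)=U^*(s,\tau^*(s)),\qquad \tau=(w_0+\LL B)/\mu .
\]
By (\ref{app}) and $g'(1)=0$, the values of $U^*_t$, $U^*_{tt}$ and $U^*_{st}$ at $t=\tau^*$ are multiples of $(\tau^*)^6$. Hence so is $\LL B-(\LL U^*)(s,\tau^*)$. Since $w_0-\mu\tau^*+(\LL U^*)(s,\tau^*)=0$, it follows that
\begin{equation}\label{tau}
\tau-\tau^*\ \text{ is a multiple of }(\tau^*)^6 .
\end{equation}
For small $\delta$, therefore, $\tau$ is $\tau^*$ times a smooth function with values in $[1/2,2]$. We take $T$ so small that $3T\le t_1$ and $|\tau|>3T$ wherever $\delta/2\le|w_0|\le\delta$.

Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,1/3]$ and $\chi=1$ on $[2/3,\infty)$. Where $\tau>0$ and $0\le t\le\tau$, set
\[
V=\chi(t/\tau)\Big[B-U^*(s,\tau)-U^*_t(s,\tau)(t-\tau)-\tfrac12U^*_{tt}(s,\tau)(t-\tau)^2\Big],
\]
and set $V=0$ where $w_0>\delta$. The coefficients of this polynomial in $t-\tau$ are multiples of $\tau^6$, and $t\asymp\tau$ on the support of $V$. So the derivatives of $V$ of order $j\le4$ are $O(t^{6-j})$. Define
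\[
p=p^*+\LL V,\qquad q=q^*+V_t,\qquad w=p-1 ,
\]
and let
\[
S^+=\{(s,t):0\le t\le T,\ \text{and either }w_0(s)>\delta\text{, or }s\in N\text{ and }t<\tau(s)\}.
\]
Then $p_t=\LL q$ in $S^+$, and $p(\cdot,0)=p_0$. Near the curve $t=\tau>0$, the function $U^*+V-B$ is a multiple of $(t-\tau)^3$. Therefore
\begin{equation}\label{bc}
q=g_1,\qquad q_s=q_t=0,\qquad w=w_0-\mu\tau+\LL B=0\qquad\text{on }\{t=\tau>0\}.
\end{equation}
Since $w_t=w_t^*+O(t^3)$, we get $w\asymp\tau-t$ when $0\le t\le\tau\le3T$.

We now estimate $F=g(p)-tw^2-q$ in $S^+$. If $w_0>\delta$ or $t\le\tau/3$, then $V=0$ and $w\ge ct$, so $|F|\le Ct^7\le Ct^5w^2$. If $\tau/3\le t\le\tau$, we use that $F=F_t=0$ at $t=\tau$, by (\ref{bc}). On this interval $F_{tt}=O(\tau^2)$, by (\ref{app}) and the bounds on $V$. So $|F|\le Ct^2(\tau-t)^2\le Ct^2w^2$. For small $T$ we conclude that
\begin{equation}\label{def}
w>0,\qquad \tfrac12tw^2\le g(p)-q\le2tw^2\qquad\text{in }S^+ .
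\end{equation}

\subsection{The subcritical region}

On $N$ let $\hat\tau=\tau$ where $\tau>0$, and $\hat\tau=\tau^*$ elsewhere. By (\ref{tau}), $\hat\tau\in C^2$. Put
\[
\hat z=(t-\hat\tau)\,\omega,\qquad \Sigma^+=\{(s,t):s\in N,\ 0\le t\le T,\ t=\hat\tau(s)\}.
\]
Let $P$ be the complement of $S^\pm\cup\Sigma^\pm$ in $[0,R]\times[0,T]$. It is relatively open, and with each point it contains all later points having the same $s$.

\begin{lem}\label{fwd}
There is a solution of $p_t=\LL g(p)$ in $P$ with $|p|<1$, $p(\cdot,0)=p_0$, $p(R,\cdot)=0$ and $|p|\le Cs$. Near $\Sigma^+$ it satisfies $1-p\asymp t-\hat\tau$ and $|p_s|\le C$, and the analogous bounds hold near $\Sigma^-$.
\end{lem}

\begin{proof}
For $z=1-p$ the equation is $\NN[z]=0$, where $\NN[z]=z_t+\LL g(1-z)$.

\emph{Step 1: an upper barrier for $z$.} In $P\cap\{s\in N\}$ we have $\tau^*\le2t$. By (\ref{tau}), $\hat z+w^*$ and its derivatives up to order two are $O(t^4)$ there. Also $\hat z=1-p_0$ at $t=0$. From (\ref{app}), $\NN[-w^*]=t\LL((w^*)^2)+O(t^7)$, and hence
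\[
\NN[\hat z]=2t\hat z_s^2+O(t\hat z+t^2).
\]
Let $\nu=1/(2\varkappa)$ and $\bar z=(1+\nu t)\hat z$. Then
\[
\NN[\bar z]-\NN[\hat z]=\nu\hat z+\nu t\hat z_t-\varkappa(2\nu t+\nu^2t^2)\hat z_s^2+O(t\hat z).
\]
Since $\hat z_t\ge\mu_0/4$, for small $T$ we obtain
\[
\NN[\bar z]\ge\nu\hat z+\nu\mu_0t/4-C(t\hat z+t^2)\ge0 .
\]

\emph{Step 2: a lower barrier for $z$.} Choose $d_0>0$ with $-\hat\tau\ge2d_0$ wherever $-\delta\le w_0\le-\delta/2$. Let $\phi$ be smooth and nondecreasing, with $\phi(x)=x$ for $x\le d_0$, $\phi(x)\le x$ for all $x$, and $\phi$ constant on $[2d_0,\infty)$. On $P$ define $\underline z=\kappa\phi(t-\hat\tau)$ for $s\in N$, and $\underline z=\kappa\phi(2d_0)$ where $w_0<-\delta$. For a small constant $\kappa>0$,
\[
\NN[\underline z]\le C\kappa-\mu_0/2\le0 .
\]
We also take $\kappa$ so small that $\underline z\le\hat z$ for $s\in N$, and $\underline z\le\delta$.

\emph{Step 3: approximation.} Divide $[0,R]\times[0,T]$ into $2^j\times2^j$ equal closed rectangles. Let $P_j$ be the union of those contained in $P\cap\{s>0\}$. On the part of the parabolic boundary of $P_j$ lying in $\{t=0\}$, $\{s=R\}$ or $\{s=2^{-j}R\}$, prescribe the value $p_0(s)$. For large $j$ the remaining part is close to $\Sigma^\pm$. Near $\Sigma^+$ prescribe $1-\hat z$, and near $\Sigma^-$ the symmetric value.

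These data are continuous and lie in a compact subinterval of $(-1,1)$. By (P1) and the maximum principle, solving one time layer after another, we obtain a solution $p_j$ in $P_j$. Comparison gives $1-p_j\ge\underline z$, and the symmetric bound for $1+p_j$. It also gives $|g(p_j)|\le Cs$, because $\LL s=0$. Thus the equation is uniformly parabolic on compact subsets of $P\cap\{s>0\}$, uniformly in $j$.

In particular, at the points where $w_0=-\delta$, (P1) gives
\[
p_j=p_0+t\LL g(p_0)+O(t^2)=1-\hat z+O(t^2).
\]
Since $\bar z-\hat z\ge ct$ at these points, $1-p_j\le\bar z$ there if $T$ is small. Comparison in $P_j\cap\{s\in N\}$ now yields $1-p_j\le\bar z$ in that set. By (P1), a subsequence converges to a solution $p$ in $P$ with the same bounds and the required data.

\emph{Step 4: the gradient bound.} Let $(s_0,t_0)\in P$ be near $\Sigma^+$, and put $d=t_0-\hat\tau(s_0)$. On the box $|s-s_0|\le cd$, $\max(0,t_0-cd)\le t\le t_0$, we have $1-p\asymp d$. Consider $Z=(1-p)/d$ in the variables $((s-s_0)/d,(t-t_0)/d)$. It solves an equation as in (P1), with nonlinearity $d^{-2}(g_1-g(1-dZ))$ and an additional source $\mu$. The derivative of this nonlinearity is comparable to $1$. All coefficients are uniformly smooth, and so is the initial datum if the box reaches $t=0$. Hence the spatial derivative of $Z$ is bounded, which means $|p_s(s_0,t_0)|\le C$.
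\end{proof}

\subsection{Completion of Proof of Theorem \ref{T1}}

\begin{proof}[Proof of Proposition \ref{sub}]
We have defined $(p,q)$ on $S^\pm$. On $P$ take $p$ from Lemma \ref{fwd} and $q=g(p)$. On $\Sigma^\pm$ put $(p,q)=\pm(1,g_1)$.

On both sides of $\Sigma^+$ we have $|p-1|\le C|t-\hat\tau|$ and $|q-g_1|\le C|t-\hat\tau|^2$. Moreover $q_s\to0$ at $\Sigma^+$. On the side of $P$ this follows from $q_s=g'(p)p_s$. On the side of $S^+$ it follows from (\ref{bc}), and at points with $t=0$ from $q_s=q_s^*+O(t^4)$. So $p$, $q$ and $q_s$ are continuous for $s>0$. Since $\Sigma^\pm$ lie in Lipschitz graphs, the equation $p_t=(\DD q)_s$ holds across them in distributions. Define
\[
\bar u(x,t)=v_0(|x|)+\int_0^t\DD q(|x|,t')\,dt',\qquad \bar\beta=q\,\frac{x}{|x|}.
\]
Then $\bar u_s=p$ and $\bar u_t=\dv\bar\beta$ for $x\ne0$.

Near the axis, $|p|\le Cs$, and parabolic rescaling in (P1) gives $|p_s|\le C$. So $\bar u$ is Lipschitz with small gradient, and it solves the equation off the axis. It therefore solves it weakly across the axis, and is smooth there by (P2).

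Properties (i) and (ii) follow from the construction and (\ref{def}). Finally, if $M_0-1$ is small enough, then $w_0\le\delta$ and $\hat\tau<T/2$ everywhere, and likewise for the negative sign. Thus $P$ contains $\{t\ge T/2\}$.
\end{proof}

\underline{\textbf{(a):}} Fix $M\in(M_0,r_*)$, take $\eta$ from Theorem \ref{dens}, and take $T$ small. By Proposition \ref{sub}, the states of $(\bar u,\bar\beta)$ are admissible on the nonempty open set $Q=\{y\in\Omega_T:|D\bar u|>1\}$. The defect vanishes outside $Q$, and $\bar\rho\to0$ on $\partial Q\cap\{t<T\}$. Apply Theorem \ref{dens}, and put $u=\bar u$ outside $Q$. By Remark \ref{ext} and (\ref{weak}), $u$ is a $C^1$ solution on $\bar\Omega\times[0,T/2]$. Remark \ref{many} gives infinitely many.

\underline{\textbf{(b):}} Now $Q\subset\{t<T/2\}$. So for $t$ near $T$, $u=\bar u$ is a classical solution with $|D\bar u|<1$. It continues for all times by \cite{KK}; see also \cite[Section 2.2]{KY1}.

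\underline{\textbf{(c):}} Let $u_0'=u_0+\vp$ and $e_0'=Du_0'/|Du_0'|$. Take an open set $U_1$ with $\supp\vp\subset U_1\Subset U$, and $\zeta\in C_c^\infty(U;[0,1])$ with $\zeta=1$ on $U_1$. Let $[\,\cdot\,]_t$ denote mollification in $x$ at scale $\sqrt t$. Put
\[
\Psi=[\sigma(Du_0')-\sigma(Du_0)]_t-t^{1/4}\zeta\,[e_0']_t,\qquad
\bar\beta'=\bar\beta+\Psi,\qquad \bar u'=\bar u+\vp+\int_0^t\dv\Psi\,dt' .
\]
The mollified fields are $C^1$. Hence $\dv\Psi$ is continuous up to $t=0$, and $|D\dv\Psi|\le Ct^{-1/2}$. So $(\bar u',\bar\beta')$ is a pair of the same regularity as before, with datum $u_0'$.

On $\supp\zeta$ and for small $t$, we have $D\bar u=Du_0+O(t)$, $w\ge c$ and $\bar\rho\asymp t$. On $U_1$ the new defect is therefore $-t^{1/4}e+O(t^{1/2})$. On $\supp\zeta\setminus U_1$ the first term of $\Psi$ vanishes and $e_0'$ is smooth, so the new defect is
\[
-(\bar\rho+\zeta t^{1/4})e+O(t^{5/4}+\zeta t^{3/4}).
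\]
In both cases the state is admissible for small $t>0$, with a suitable $M<r_*$. Outside $\supp\zeta$ nothing has changed. We conclude as in (a). \qed

\section{Proof of Theorem \ref{T2}}\label{s5}

We apply Theorem \ref{dens} in the supercritical region and a Lipschitz construction in a thin layer. The latter adapts \cite{KY2,KY3}; we include the short proof.

\subsection{The Lipschitz construction}

\begin{lem}\label{seg}
There is a relatively open set $\SSS\subset\bar\Omega\times\RR^{2n}$ with the following properties.
\begin{itemize}
\item[(i)] Suppose $|e|=1$, $0<r_-<1<r_+$, $g(r_\pm)=q$ and $|r_\pm e-Du_0(x)|<\epsilon$. Then $(x,re,qe)\in\SSS$ for all $r\in(r_-,r_+)$.
\item[(ii)] If $(x,z)\in\SSS$, then $z$ lies on an open segment $I$ with $\{x\}\times I\subset\SSS$. Its endpoints are $(p_\pm,\sigma(p_\pm))$, with $|p_\pm-Du_0(x)|<\epsilon$. Its direction $(\xi,\gamma)$ satisfies $\xi\ne0$ and $\gamma\perp\xi$.
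\end{itemize}
\end{lem}

\begin{proof}
With $\sigma_\pm=\sigma(p_\pm)$, consider the map of $\RR^{2n+1}$
\[
(p_-,p_+,\lambda)\mapsto\big(\lambda p_++(1-\lambda)p_-,\ \lambda\sigma_++(1-\lambda)\sigma_-,\ (p_+-p_-)\cdot(\sigma_+-\sigma_-)\big).
\]
Its Jacobian is a polynomial in $\lambda$. Column operations independent of $\lambda$ make $n-1$ of the $p_-$-columns multiples of $1-\lambda$, and $n-1$ of the $p_+$-columns multiples of $\lambda$. So the Jacobian is divisible by $(\lambda(1-\lambda))^{n-1}$. At $p_\pm=r_\pm e$ as in (i), the quotient is
\[
\pm(r_+-r_-)^2\,g'(r_+)g'(r_-)\,(q/r_--q/r_+)^{n-1}\ne0 .
\]
Consider the couples $p_-\ne p_+$ at which this quotient has no zero for $\lambda\in[0,1]$, the last component of the map vanishes, and $|p_\pm-Du_0(x)|<\epsilon$. Let $\SSS$ be the union of the corresponding sets $\{x\}\times I$. It is open by the inverse function theorem.
\end{proof}

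\begin{lem}\label{lip}
Let a pair on an open set $Q\subset\Omega_T$ satisfy $(x,z(y))\in\SSS$ for all $y\in Q$, and let $\ell>0$. Then there are perturbations $(v_j,\psi_j)$ with $|v_j|+|\partial_tv_j|\le\ell$ that keep the states in $\SSS$, such that $(Dv_j,\psi_j)$ converges in $L^2(Q)$ and the defects tend to $0$ in $L^2(Q)$.
\end{lem}

\begin{proof}
For $y\in Q$, Lemma \ref{seg}(ii) gives $\zeta=(\xi,\gamma)$, with $\xi\neq0$ and $\gamma\perp\xi$, such that $\{x\}\times[z-\zeta,z+\zeta]\subset\SSS$ and $|\zeta|>c|E(y)|$. Here $c$ depends only on a Lipschitz constant of $\sigma$. The same $\zeta$ has these properties in a ball around $y$. By Vitali's covering lemma, finitely many disjoint balls of this kind carry half of $\int_Q|E|^2$.

Apply Lemma \ref{wave} in each ball, with a cutoff function as amplitude. We get an increment $\Delta$ of the state that preserves the inclusion in $\SSS$ and satisfies $\|\Delta\|_{L^2}^2\ge c\int_Q|E|^2$. As the frequency grows, $\Delta$ tends weakly to zero.

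Iterate, with summably small bounds on $|v|+|v_t|$, so that the increments satisfy $|\langle\Delta_i,\Delta_j\rangle|\le2^{-i-j}$ for $i\neq j$. The partial sums are bounded, so $\sum\|\Delta_j\|_{L^2}^2<\infty$. Hence the series converges in $L^2$ and the defects tend to zero.
\end{proof}

\subsection{The modified parabolic problem}

In this subsection $w_0=|Du_0|-1$ and $e_0=Du_0/|Du_0|$. Fix $M\in(\max|Du_0|,r_*)$, and let $\eta,C_*$ be as in Theorem \ref{dens}. Choose $\delta>0$ so small that $g(r_+)=g(1-\delta)$ for some $r_+>1$ with $r_+-(1-\delta)<\epsilon/2$. Choose $0<\delta_1<\min\{r_+-1,\max w_0\}$.

Since $g>g(1-\delta)$ on $(1-\delta,1+\delta_1]$, there is a smooth $\tilde g$ with $\tilde g'>0$, $\tilde g=g$ on $[0,1-\delta]$, and $\tilde g<g$ on $(1-\delta,1+\delta_1]$. Put $\tilde\sigma(p)=\tilde g(|p|)p/|p|$. Let $\chi=\chi(w_0)$ be a smooth nondecreasing function of $w_0$, equal to $0$ for $w_0\le\delta_1/4$, equal to $1$ for $w_0\ge\delta_1/2$, and strictly between these values otherwise. Define
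\[
\Psi=\chi\,\big[(\sigma-\tilde\sigma)(Du_0)-\sqrt t\,e_0\big].
\]
Then $\Psi\cdot\nn=0$ on $\partial\Omega$, and $\dv\Psi\in C^{\alpha,\alpha/2}$. By (P2), for small $T$ there is a solution $\bar u$ of
\[
\bar u_t=\dv\bar\beta,\qquad\bar\beta=\tilde\sigma(D\bar u)+\Psi,\qquad\partial\bar u/\partial\nn=0,\qquad\bar u(\cdot,0)=u_0 .
\]
It satisfies $|D\bar u-Du_0|\le Ct^{(1+\alpha)/2}$. Hence its defect is
\begin{equation}\label{def2}
E=-\big[(1-\chi)(g-\tilde g)(|D\bar u|)+\chi\sqrt t\,\big]e+\chi\,O(t^{(1+\alpha)/2}),\qquad e=\frac{D\bar u}{|D\bar u|}.
\end{equation}

Choose $\delta_2<\delta_1/2$ close to $\delta_1/2$, such that $\{w_0=\delta_2\}$ is a null set, and put
\[
Q_1=\{y\in\Omega_T:w_0>\delta_2\},\qquad Q_2=\{y\in\Omega_T:w_0<\delta_2,\ |D\bar u|>1-\delta\}.
\]
For small $T$, the defect vanishes almost everywhere outside $Q_1\cup Q_2$. On $Q_1$ the factor $1-\chi$ is as small as we wish. So (\ref{def2}) shows that, for small $T$, the states on $Q_1$ are admissible and $C_*\sqrt{\bar\rho}<\epsilon/2$.

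On $Q_2$ the states lie in $\SSS$ for small $T$. Indeed, where $\chi=0$ they have the form $(re,\tilde g(r)e)$ with $g(1-\delta)<\tilde g(r)<g(r)$, and Lemma \ref{seg}(i) applies. On the compact set $\{\delta_1/4\le w_0\le\delta_2\}$, the same lemma applies at $t=0$, because $\chi<1$ there. Openness of $\SSS$ then covers small positive times.

Apply Theorem \ref{dens} on $Q_1$ and Lemma \ref{lip} on $Q_2$, and add both corrections to $\bar u$. The result $u$ is Lipschitz and solves (\ref{pm}), and $\|Du-Du_0\|_{L^\infty}\le\epsilon$ for small $T$. Where $w_0<-\epsilon$ we have $u=\bar u$. Where $w_0>\epsilon$ we have $\chi=1$ and $\bar\rho\le2\sqrt t$, so $u$ is $C^1$ up to $t=0$ by Remark \ref{ext}. We restrict to $[0,T/2]$ and use Remark \ref{many} on $Q_1$. \qed

\section{Auxiliary functions}\label{s6}

Fix $M<M'<r_*$. In this section the constants $c,C$, and those implicit in $O(\cdot)$, depend only on $a$, $n$ and $M'$. The number $\epsilon_0\in(0,1)$ is fixed in Lemma \ref{geo}.

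\subsection{Barriers}

\begin{defi}
A \emph{barrier} is a positive function $f(y,p)$ on an open set $\OO\subset Q\times\RR^n$, such that $f$, $D_pf$, $D_p^2f$ are continuous and
\begin{itemize}
\item[(B1)] $|D_pf|\le\epsilon_0f^{3/2}$ and $|D_p^2f|\le\epsilon_0^2f^2$;
\item[(B2)] $\{(y,p)\in\OO:y\in K,\ f\le L\}$ is compact for every compact $K\subset Q$ and every $L$;
\item[(B3)] $1<|p|\le M'$ and $f\ge(\epsilon_0w)^{-2}$ on $\OO$.
\end{itemize}
\end{defi}

For continuous $\bar p:Q\to\RR^n$ and $\delta:Q\to(0,\infty)$, define
\begin{equation}\label{bar}
f_{\bar p,\delta}(y,p)=\frac1{\delta}\Big(1-\frac{\epsilon_0^2|p-\bar p|^2}{36\,\delta}\Big)^{-2}\qquad\text{on }\Big\{|p-\bar p(y)|<\frac{6\sqrt{\delta(y)}}{\epsilon_0}\Big\}.
\end{equation}
The function $F(\zeta)=(1-|\zeta|^2)^{-2}$ satisfies $|DF|\le4F^{3/2}$ and $|D^2F|\le28F^2$, in operator norm. So $f_{\bar p,\delta}$ satisfies (B1) and (B2). These two properties are preserved by sums, on the common domain, and by multiplication with constants $\ge1$. Thus, if $f$ is a barrier and $\nu\ge1$, then $\nu f+f_{\bar p,\delta}$ is a barrier.

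\subsection{The gauge}

Let $f$ be a barrier, $\kappa\in[4,8]$, $\Lambda\ge0$ and $h(x)=(x-1)_+^3$. For $z=(p,\beta)$ with $(y,p)\in\OO$ and $\rho>0$, define
\[
\Gamma(y,z;\Lambda)=\kappa|Y|^2+\rho f(y,p)+h(\Lambda\rho)-1 .
\]
This function is $C^2$ in $z$, with jointly continuous derivatives. The inequality $\Gamma<0$ keeps $p$ in the domain of $f$, and forces $\rho<2/\Lambda$.

\begin{lem}\label{geo}
If $\epsilon_0=\epsilon_0(a,n,M')$ is small enough, then at every point where $\Gamma=0$ there is $\zeta=(\xi,\gamma)$, with $\xi\ne0$ and $\gamma\perp\xi$, such that
\[
D_z\Gamma\,\zeta=0,\qquad D_z^2\Gamma[\zeta,\zeta]<0,\qquad m:=D_\beta\Gamma\ \text{ is not a multiple of }\xi .
\]
\end{lem}

\begin{proof}
At such a point $|Y|\le1/2$, $\rho f\le1$ and $\Lambda\rho\le2$. By (B3), $\rho\le\epsilon_0^2w^2$. Recall that $\theta\asymp k\asymp\sqrt w$. We use the norm
\[
\|V\|=|V\cdot e|+\theta^{-1}|V-(V\cdot e)e| .
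\]

\emph{Step 1: curves in the level set.} Let $\omega\perp e$ be a unit vector, $\vartheta\in[\theta/2,2\theta]$, $\xi=e+\vartheta\omega$ and $p(s)=p+s\xi$. Let $O(s)$ be the rotation in the plane of $e$ and $\omega$ that takes $e$ to $p(s)/|p(s)|$. Define $\rho(s)$, with $\rho(0)=\rho$, by requiring that $\rho(s)f(y,p(s))+h(\Lambda\rho(s))$ be constant. Put
\[
X(s)=O(s)\big(-e+k(|p(s)|)Y\big),\qquad E(s)=\rho(s)X(s),\qquad \beta(s)=\sigma(p(s))+E(s).
\]
Then $\Gamma$ vanishes along $(p(s),\beta(s))$.

Dots denote derivatives at $s=0$. We have
\[
(f+\Lambda h')\dot\rho=-\rho\dot f,\qquad (f+\Lambda h')\ddot\rho=-2\dot\rho\dot f-\rho\ddot f-\Lambda^2h''\dot\rho^2 .
\]
By (B1), $|\dot\rho|\le C\epsilon_0\rho\sqrt f\le C\epsilon_0^2w$. Using also $\rho f\le1$ and $\Lambda\rho\le2$, we get $|\ddot\rho|\le C\epsilon_0^2$.

The first two derivatives of the angle of $O(s)$ are $O(\theta)$. Those of $k(|p(s)|)$ are $O(\theta/w)$ and $O(\theta/w^2)$. Hence $\|X\|\le C$, $\|\dot X\|\le C/w$ and $\|\ddot X\|\le C/w^2$. Therefore
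\begin{equation}\label{Edot}
\|\dot E\|\le C\epsilon_0^2w,\qquad\|\ddot E\|\le C\epsilon_0^2 .
\end{equation}

\emph{Step 2: choice of $\vartheta$.} By (\ref{der}) and (\ref{Edot}),
\[
\xi\cdot\dot\beta=A(\vartheta^2-\theta^2)+O(\epsilon_0^2\theta^2).
\]
This expression is continuous in $\vartheta$. So for each $\omega$ it vanishes at some $\vartheta=\theta(1+O(\epsilon_0^2))$. Denote the corresponding vectors by $\xi_\omega$, $\zeta_\omega=(\xi_\omega,\dot\beta)$ and $\ddot\beta_\omega$. Differentiating $\Gamma=0$ along the curve gives
\[
D_z\Gamma\,\zeta_\omega=0,\qquad D_z^2\Gamma[\zeta_\omega,\zeta_\omega]=-m\cdot\ddot\beta_\omega .
\]
Moreover, by (\ref{der}) and (\ref{Edot}),
\begin{equation}\label{bdd}
\|\ddot\beta_\omega+b(e+k\omega)\|\le C\epsilon_0^2 .
\end{equation}

\emph{Step 3: concavity.} Let $J=\rho f+\Lambda\rho\,h'(\Lambda\rho)$. Then $J\le7$. Since $xh'(x)\ge h(x)$ and $\Gamma=0$, also $J\ge1-\kappa|Y|^2$. Differentiation in $\beta$ gives
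\[
\rho\,m=-(J-2\kappa|Y|^2)\,e+2\kappa Y/k .
\]
If $Y\cdot\omega\le-\frac34|Y|$, then by (\ref{bdd}) and $|Y|\le1/2$,
\[
\frac\rho b\,m\cdot\ddot\beta_\omega=J-2\kappa|Y|^2-2\kappa Y\cdot\omega+O(\epsilon_0^2)
\ge1-3\kappa|Y|^2+\tfrac32\kappa|Y|-C\epsilon_0^2\ge\tfrac12 .
\]
So $m\ne0$, and $D_z^2\Gamma[\zeta_\omega,\zeta_\omega]<0$ for all such $\omega$.

\emph{Step 4: transversality.} Distinct vectors $\omega$ give nonparallel vectors $\xi_\omega$. If $n\ge3$, there are at least two vectors $\omega$ as in Step 3, and one of them gives the required $\zeta$.

If $n=2$, there is at least one such $\omega$. We are done unless $m=\lambda\xi_\omega$ for some $\lambda$. In that case
\[
0<m\cdot\ddot\beta_\omega=-\lambda b\,(1+k\theta+O(\epsilon_0^2)),
\]
so $\lambda<0$. By (\ref{thr}), $1-k\theta\ge c$ on $[1,M']$. Hence
\[
m\cdot\ddot\beta_{-\omega}=-\lambda b\,(1-k\theta+O(\epsilon_0^2))>0,
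\]
and $\zeta_{-\omega}$ has all the required properties.
\end{proof}

\section{Proof of Theorem \ref{dens}}\label{s7}

An inequality involving $f$ or $\Gamma$ along a pair will always include the requirements $(y,Du(y))\in\OO$ and $\rho>0$.

\subsection{Reduction of the defect}

\begin{prop}\label{red}
Let $f$ be a barrier and $\kappa\in[4,8]$. Let a pair satisfy
\begin{equation}\label{inv}
\kappa|Y|^2+\rho f<1\qquad\text{in }Q .
\end{equation}
Let $K\subset Q$ be compact, $\rho_0>0$, and $\ell:Q\to(0,1]$ continuous. Then there is a perturbation $(v,\psi)$ with $|v|+|v_t|\le\ell$ such that the perturbed pair satisfies (\ref{inv}), and $\rho<\rho_0$ on $K$.
\end{prop}

\begin{proof}
Take $\chi\in C_c(Q;[0,1])$ with $\chi=1$ on $K$. Put $\bar\Lambda=2/\rho_0$, and
\[
\Gamma_\Lambda(y,z)=\Gamma(y,z;\Lambda\chi(y))\qquad(0\le\Lambda\le\bar\Lambda).
\]
The given pair satisfies $\Gamma_0<0$, and it suffices to achieve $\Gamma_{\bar\Lambda}<0$. We shall increase $\Lambda$ in steps of a fixed size.

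\emph{Step 1: local waves.} By (B2) and (B3), the set
\[
Z=\{(y,z,\Lambda):\ \Gamma_\Lambda(y,z)\le0,\ \ \bar\Lambda\chi(y)\rho\ge1/2\}
\]
is a compact subset of the domain of $\Gamma_\Lambda$. Let $Z_0=Z\cap\{\Gamma_\Lambda=0\}$. At a point of $Z_0$, take $\zeta_0=(\xi,\gamma)$ from Lemma \ref{geo}, and let $\pi$ be the orthogonal projection onto $\xi^\perp$. Keeping $\xi$ and $\zeta_0$ fixed, define in a neighborhood of that point
\[
\mu=\frac{\pi m}{|\pi m|^2},\qquad \zeta=\zeta_0-(D_z\Gamma_\Lambda\,\zeta_0)\,(0,\mu),\qquad H=-D_z^2\Gamma_\Lambda[\zeta,\zeta].
\]
These functions are continuous, and $H>0$ if the neighborhood is small. Also $m\cdot\mu=1$ and $D_z\Gamma_\Lambda\,\zeta=0$. The first component of $\zeta$ is $\xi$, while its second component and $\mu$ are orthogonal to $\xi$. For $d,\tau\in\RR$ put
\begin{equation}\label{inc}
\Delta=d\cos\tau\;\zeta+\tfrac14Hd^2\cos2\tau\;(0,\mu).
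\end{equation}
By Taylor's formula, uniformly in $\tau$ and on compact subsets of the neighborhood,
\begin{equation}\label{gain}
\begin{aligned}
\Gamma_\Lambda(y,z+\Delta)-\Gamma_\Lambda(y,z)&=\tfrac14Hd^2\cos2\tau-\tfrac12Hd^2\cos^2\tau+o(d^2)\\
&=-\tfrac14Hd^2+o(d^2).
\end{aligned}
\end{equation}
Thus the gauge decreases at every phase $\tau$.

Cover $Z_0$ by finitely many such neighborhoods $O_1,\dots,O_I$, with directions $\xi_1,\dots,\xi_I$. Take $\phi_i\in C_c(O_i;[0,1])$ with $\sum\phi_i^2\ge1$ near $Z_0$, and compact neighborhoods $K_i\subset O_i$ of $\supp\phi_i$. By compactness there are $c_0,\delta_0,\delta_1>0$ with two properties. First, on $K_i$ and for $|d|\le\delta_0$, we have $|\Delta|\le C|d|$ and the left side of (\ref{gain}) is at most $-c_0d^2$. Second, $\Gamma_\Lambda\le-\delta_1$ on $Z\cap\{\sum\phi_i^2<1\}$. None of these constants depends on a pair or on $\Lambda$.

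\emph{Step 2: one increase of $\Lambda$.} Let a pair with state $z(y)$ satisfy $\Gamma_\Lambda<0$. For a small $\delta\le\delta_0$, set
\[
d_i(y)=\delta\,\phi_i(y,z(y),\Lambda)\in C_c(Q).
\]
For $i=1,\dots,I$ in turn, use Lemma \ref{wave} to add a perturbation that changes the current state by (\ref{inc}), with $d=d_i(y)$ and $\tau=\lambda_i\xi_i\cdot x$. Here $\zeta,H,\mu$ are evaluated at the current state. The error is supported in a fixed compact subset of $Q$, and is as small as we please. So is $|v|+|v_t|$.

During this process the state moves by at most $C\delta$. If $\delta$ is small, depending only on the data of Step 1, the current point therefore lies in $K_i$ whenever $d_i(y)\ne0$. The final state $z'$ thus satisfies $|z'-z|\le C\delta$ and
\[
\Gamma_\Lambda(y,z')\le\Gamma_\Lambda(y,z)-c_0\delta^2\sum_i\phi_i^2+\text{error}.
\]
On the compact set where anything changes, $\Gamma_\Lambda(y,z(y))$ has a negative maximum. So we may arrange that $\Gamma_\Lambda(y,z')<0$ throughout $Q$.

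Fix $\delta$ so small that also $|\rho'-\rho|\le1/(2\bar\Lambda)$. If $\bar\Lambda\chi\rho'\ge1$ at $y$, then $(y,z(y),\Lambda)\in Z$. At such points we obtain
\[
\Gamma_\Lambda(y,z')\le-\delta_2,\qquad\delta_2=\tfrac12\min\{\delta_1,c_0\delta^2\}.
\]
Finally, $\rho'\le M'^2$ by (B3). Hence, for $0\le\Lambda'\le\bar\Lambda$, the derivative $\partial_{\Lambda'}\Gamma_{\Lambda'}=\chi\rho'h'(\Lambda'\chi\rho')$ is bounded by a constant $C_1$ independent of the pair. It vanishes where $\bar\Lambda\chi\rho'\le1$. It follows that
\[
\Gamma_{\Lambda'}(y,z')<0\ \text{ in }Q,\qquad\Lambda'=\min\{\bar\Lambda,\ \Lambda+\delta_2/(2C_1)\}.
\]
The step size is fixed, so finitely many repetitions reach $\bar\Lambda$.
\end{proof}

\subsection{Completion of Proof of Theorem \ref{dens}}

Let $f_0=f_{D\bar u,\,5\bar\rho}$, as in (\ref{bar}), and put $C_*=6\sqrt5/\epsilon_0$ and $\bar w=|D\bar u|-1$. On the domain of $f_0$,
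\begin{equation}\label{conf}
|p-D\bar u|<C_*\sqrt{\bar\rho}\le C_*\sqrt\eta\,\bar w .
\end{equation}
Choose $\eta\le\epsilon_0^2/20$ so small that the right side is at most $\min\{\bar w/2,M'-M\}$. Then $1<|p|\le M'$ and $w\ge\bar w/2$ on this domain, and $f_0\ge(5\eta\bar w^2)^{-1}\ge(\epsilon_0w)^{-2}$. So $f_0$ is a barrier.

Put $\Theta=4|Y|^2+\rho f_0$ and $\nu_j=1+2^{-j}$. Let $K_j$ be compact sets whose interiors increase to $Q$, with $K_0=\emptyset$. We construct pairs $(u_j,\beta_j)$, starting with $(\bar u,\bar\beta)$, such that
\begin{equation}\label{ind}
\nu_j\Theta<1\ \text{ in }Q,\qquad\rho_j<8^{-j}\ \text{ on }K_j .
\end{equation}
For $j=0$ this holds, since $\Theta<\frac14+\frac15$.

Assume (\ref{ind}) for some $j$. Then $\nu_{j+1}\Theta<\nu_{j+1}/\nu_j\le1-2^{-j-2}$. Hence $(u_j,\beta_j)$ satisfies (\ref{inv}) with
\[
\kappa=4\nu_{j+1},\qquad f=\nu_{j+1}f_0+f_{Du_j,\,2^{j+2}\rho_j}.
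\]
Apply Proposition \ref{red} with $K_{j+1}$, $8^{-j-1}$ and $2^{-j-1}\ell$. The new pair satisfies (\ref{ind}) for $j+1$. Its gradient lies in the domain of $f$, and therefore
\[
|Du_{j+1}-Du_j|\le\frac6{\epsilon_0}\sqrt{2^{j+2}\rho_j}\le\frac{12}{\epsilon_0}\,2^{-j}\qquad\text{on }K_j .
\]

It follows that $u_j$ converges in $C^1_{loc}(Q)$ to a function $u$. Estimates (\ref{est}) follow from (\ref{conf}) and the bounds $2^{-j-1}\ell$. Since $|\beta_j-\sigma(Du_j)|\le C\rho_j$, the fluxes $\beta_j$ are uniformly bounded and converge locally uniformly to $\sigma(Du)$. Each $(u_j-\bar u,\beta_j-\bar\beta)$ is a perturbation. So (\ref{weak}) holds with $(u_j,\beta_j)$ in place of $(u,\sigma(Du))$, and it passes to the limit by dominated convergence. \qed

\section{Proof of Theorem \ref{T3}}\label{s8}

Fix a time $t$ and a disc $B$ with $\bar B\times\{t\}\subset Q$, and restrict all functions to $B\times\{t\}$. By continuity, $\dv\sigma(Du_j)=\partial_tu_j$ holds on this slice. It suffices to prove that $Du_j\to Du$ in $L^2(B)$.

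Pass to a subsequence for which $Du_j$ generates a Young measure $(\nu_x)$. Its barycenter is $p=Du$. Put
\[
\beta=\int\sigma\,d\nu_x,\qquad V=\int|p'-p|^2\,d\nu_x(p').
\]
We show that $V=0$ almost everywhere by estimating $|\beta|$ from both sides.

\subsection{The upper bound}

The divergences are bounded and $u_j\to u$ uniformly. Integration by parts therefore gives
\[
\int(\sigma(p')-\sigma(p))\cdot(p'-p)\,d\nu_x(p')=0\qquad\text{for a.e. }x .
\]
Write $V=V_1+V_2$, where $V_1$ and $V_2$ are the variances in the directions $e$ and $e^\perp$. Taylor's formula yields $V_2=\theta^2V_1+O(\epsilon V)$, and so $V_1\ge cV$ for small $\epsilon$. By (\ref{der}),
\[
(\beta-\sigma(p))\cdot e=\tfrac12(g''V_1+A'V_2)+O(\epsilon V)=-\tfrac b2V_1+O(\epsilon V)\le-cV .
\]
Also $|\beta-\sigma(p)|\le CV$ and $V\le4\epsilon^2$. Hence, for small $\epsilon$,
\begin{equation}\label{up}
|\beta|^2\le G(|p|^2)-cV .
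\end{equation}

\subsection{The lower bound}

Here we use continuity of the gradients, through the stability argument for viscosity solutions \cite{CL}. Let $J$ be the rotation by $\pi/2$. Let $F_j$ be the gradient of the Newtonian potential of $1_B\,\partial_tu_j$. These fields are bounded in $C^{1/2}(\bar B)$. The field $\sigma(Du_j)-F_j$ is continuous and divergence-free, so it equals $JD\psi_j$ for some $\psi_j\in C^1(B)$. Along a subsequence, $F_j\to F$ and $\psi_j\to\psi$ uniformly, after normalizing constants. Then $\beta=F+JD\psi$ almost everywhere.

Fix a point $x_0$ where this identity holds and $u,\psi$ are differentiable. Write $p=Du(x_0)$, and let $\lambda$ be either root of $\lambda^2=-G'(|p|^2)>0$. For small $\epsilon$, $G$ is convex on the relevant interval. So whenever $|p'-p_0|\le\epsilon$,
\[
|\sigma(p')+\lambda Jp'|^2=G(|p'|^2)+\lambda^2|p'|^2\ge G(|p|^2)+\lambda^2|p|^2=:L .
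\]
With $\Psi_j=\psi_j+\lambda u_j$, this says that $|F_j+JD\Psi_j|^2\ge L$ at \emph{every} point of $B$.

Let $\Psi=\psi+\lambda u$ and $\delta>0$. The function $\Psi(x)-D\Psi(x_0)\cdot x+\delta|x-x_0|$ has a strict local minimum at $x_0$. The same expression with $\Psi_j(x)$ in place of $\Psi(x)$ therefore has local minima at points $x_j\to x_0$. At these points $|D\Psi_j(x_j)-D\Psi(x_0)|\le\delta$. Letting $j\to\infty$ and then $\delta\to0$, we get
\[
|\beta(x_0)+\lambda Jp|^2\ge L .
\]
Averaging over the two signs of $\lambda$ gives $|\beta(x_0)|^2\ge G(|p|^2)$. Together with (\ref{up}), this shows that $V=0$ almost everywhere. \qed

\begin{rem}
For the Perona-Malik functions in the plane, Theorem \ref{dens} is thus false for every $M>\sqrt2$. To see this, take $\sqrt2<|p_0|<M$, a small $\rho_0>0$, and the pair
\[
\Big(p_0\cdot x+\lambda\dv W,\ \ \sigma(p_0)-\rho_0\frac{p_0}{|p_0|}+\lambda W_t\Big),
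\]
where $W\in C_c^\infty(Q;\RR^2)$ is such that $\dv W$ does not solve the equation linearized at $p_0$. For small $\lambda\ne0$ this pair is admissible, and its first component is not a solution. By Theorem \ref{T3}, it cannot be approximated as in (\ref{est}).
\end{rem}

\end{document}
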